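\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\N}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\Zb}{\bar Z}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\Err}{\mathscr{N}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{A direct construction of blowing up solutions to the CR Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

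\begin{abstract}
We give a short proof of the theorem of Afeltra and Pinamonti that the CR Yamabe equation has an unbounded sequence of positive solutions for some smooth non-standard CR structure on $S^3$. The structure is obtained from small bumps which act as point potentials of either sign. Their strengths are found by linear algebra and a fixed point argument, and no expansion of the energy or of the mass is needed.
\end{abstract}

\section{Introduction}
The Yamabe problem asks for metrics of constant scalar curvature in a given conformal class. Apart from the round sphere, the set of its normalized solutions is compact up to dimension $24$, by work of Khuri, Marques and Schoen \cite{KMS}. In every higher dimension there are smooth counterexamples, due to Brendle \cite{B} and to Brendle and Marques \cite{BM}. Counterexamples of finite regularity had been found earlier by Berti and Malchiodi \cite{BeM}.

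\vspace{3mm}

In the CR version of the problem one looks for contact forms of constant Webster curvature. Existence was established by Jerison and Lee \cite{JL1,JL2} and by Gamara and Yacoub \cite{G,GY}. In dimension three Afeltra \cite{A} proved compactness when the pseudohermitian mass is everywhere positive. This mass can be negative, as Cheng, Malchiodi and Yang discovered \cite{CMY1,CMY2}, and the following result is the main theorem of Afeltra and Pinamonti \cite{AP}.

\begin{theorem}\label{Main}
On $S^3$, with its standard contact form $\hat\theta$, there is a smooth strictly pseudoconvex CR structure $J$, not equivalent to the standard one, for which
$$L_{J,\hat\theta}u=2u^3$$
has smooth positive solutions $u_k$ with $\max u_k\to\infty$.
\end{theorem}

The argument of \cite{AP}, also used for the equivariant version in \cite{AHP}, inserts pieces of Rossi spheres in a sequence of small balls. It relies on the refined approximate solutions and energy expansions of \cite{CMY2}, and compares the reduced energy inside a four-dimensional region with its values on each part of the boundary.

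We keep the Lyapunov-Schmidt reduction and the use of infinitely many bumps, which are common to \cite{BeM,B,AP}, and dispense with all those expansions. Our bumps are chosen so that the Webster curvature does not change to first order. They then act on a bubble like point potentials, whose signs are at our disposal (Lemma \ref{Bumps}). This is expressed by a single estimate (Proposition \ref{Reduction}), the only nonlinear estimate of the construction. Finitely many bumps at each scale do two jobs. They cancel the first moments of the error left by the previous bumps, which is possible by an algebraic property of the linearized equation (Lemma \ref{Shift}). They also prescribe the four Lagrange multipliers of the bubble of that scale, and Schauder's theorem makes all the multipliers vanish at once.

The cancellation has no counterpart in \cite{AP}, so we explain why we include it. Heuristically, a deformation of size $s$ changes the energy of a bubble of concentration $\lambda$ by about $s^2\lambda^{-2}$, even if the bubble is centred elsewhere. Smoothness forces the sizes $s_k$ of the bumps to decay faster than any power of their radii, so the first bump should affect the $k$-th bubble far more than the $k$-th bump does. We were not able to see how this contribution is controlled in \cite[Lemma 4.4]{AP}. No result of that paper is used here.

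That deformations by CR functions have a sign opposite to the Riemannian one was observed in \cite[Section 4.2]{CMY1}; see also \cite{ACMY}. The operator $\G$ of Lemma \ref{Bumps} is modelled on the linearized Cartan tensor and its Bianchi identity \cite{CL,CE}.

\section{Preliminaries}\label{Prelim}
On the Heisenberg group $\H^1=\C\times\R$ we use
$$Z=\partial_z+i\bar z\partial_t,\qquad T=2\partial_t,\qquad \theta=\tfrac12(dt+iz\,d\bar z-i\bar z\,dz),\qquad \zeta=|z|^2-it,$$
so that $[Z,\Zb]=-iT$, $\Zb\zeta=0$ and $Z\zeta=2\bar z$. Integrals and divergences refer to $\theta\wedge d\theta$. We write $rx=(rz,r^2t)$ for the dilate of $x=(z,t)$, $|x|=|\zeta|^{1/2}$ for the Kor\'anyi norm, $B_r=\{|x|<r\}$ and $\nabla=(Z,\Zb)$.

Let $X$ be the completion of $C_c^\infty(\H^1;\C)$ for the norm $\N{u}=\N{\nabla u}_{L^2}$, and let $X(B_r)$ be the closure of $C_c^\infty(B_r)$. The dual norm is $\N{\cdot}_*$, and the pairing $\pair{\cdot}{\cdot}$ is complex bilinear. We have $\N{u(\cdot/r)}=r\N{u}$, and the Sobolev inequality gives $X\subset L^4$ and $L^{4/3}\subset X'$. We denote by $|f|_m$ the sum of the $L^1$ and $L^\infty$ norms of all derivatives of $f$ by words in $Z,\Zb,T$ with at most $m$ letters.

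For a smooth complex function $f$, let $J_f$ be the CR structure generated by
$$W=pZ+f\Zb,\qquad p=\sqrt{1+|f|^2}.$$
Let $L_f=-4\Delta_{J_f}+R_f$ be its conformal sublaplacian with respect to $\theta$, where $R_f$ is the Webster curvature. Thus $L_0=-4\Delta$ with $\Delta=Z\Zb+\Zb Z$. Put
$$V_f=\Im(\bar f\,Tf).$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{Operator}
Let $|f|_2\le1$.
\begin{itemize}
\item[(a)] $\N{(L_f-L_0)\phi}_*\le C|f|_2\min\{\N{\phi},\ \sup_{\supp f}(|\phi|+|\nabla\phi|)\}$.
\item[(b)] Suppose that $\Re\Zb^2f=0$, and that $|\phi|,|\psi|\le1$ and $|\nabla\phi|,|\nabla\psi|\le1/r\le1$ on $\supp f$. Then $\N{(L_f-L_0)\phi}_*\le C(|f|_2/r+|f|_2^2)$ and
$$\pair{(L_f-L_0)\phi}{\psi}=\int V_f\phi\psi+8\int(f\,\Zb\phi\,\Zb\psi+\bar f\,Z\phi\,Z\psi)+O(|f|_2^2/r).$$
\end{itemize}
\end{lemma}

We also use four standard facts.
\begin{itemize}
\item[(F1)] Suppose that $L_0\phi=q\phi$ in a Kor\'anyi ball $B$ of radius $r$, with $|\nabla^jq|\le C_jr^{-2-j}$ for all $j$. Then $|\nabla^j\phi|\le C_j'r^{-1-j}\N{\phi}_{L^4(B)}$ at the centre of $B$. This is the interior subelliptic estimate \cite{FS}, rescaled.
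\item[(F2)] Let $u$ be a bubble, that is, a translate and dilate of the positive multiple of $|1+\zeta|^{-1}$ which solves $L_0u=2u^3$. The kernel of $L_0-6u^2$ in $X$ is four-dimensional, and is spanned by the derivatives of the family of bubbles \cite[Lemma 5]{MU}.
\item[(F3)] On a compact connected strictly pseudoconvex CR three-manifold, a nonzero, nonnegative weak solution of $Lu=2u^3$ of finite energy is smooth and positive \cite[Section 5]{JL1}.
\item[(F4)] The Rossi structures on $S^3$, generated by $Z_1+s\Zb_1$ with $0<|s|<1$ and $Z_1$ the standard frame, are nowhere locally equivalent to the standard one, since they have no umbilical points (see \cite[Section 4]{ESZ}).
\end{itemize}

\subsection{A family of bubbles}
Let $\alpha=\frac14+i\gamma$ and $\beta=\frac14-i\gamma$, with $\gamma\in\R$ to be chosen. For $\mu\in\C$ set
$$U_\mu=(1+\mu\alpha\zeta)^{-1/2}(1+\mu\beta\bar\zeta)^{-1/2},\qquad \Lin_\mu=L_0-6\mu U_\mu^2 .$$
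These are defined near the origin, and on all of $\H^1$ if $\mu>0$. Note that $U_\mu(rx)=U_{r^2\mu}(x)$. Differentiating, we find
\begin{equation}\label{Bubble}
L_0U_\mu=2\mu U_\mu^3,\qquad U_\mu^{-1}\Delta U_\mu^{-1}=\tfrac12\mu+4\mu^2\alpha\beta|z|^2 .
\end{equation}
For $\mu>0$ the function $\sqrt\mu\,U_\mu$ is a bubble, which concentrates at infinity as $\mu\to0$.

Let $\Pol_n$ be the space of polynomials homogeneous of degree $n$ under dilations, with $\Pol_n=0$ for $n<0$.

\begin{lemma}\label{Shift}
For all $\gamma\in\R$ outside a countable set there is a real linear operator $S$ on polynomials, with $S\Pol_n\subset\Pol_{n-2}$, which has the following property. If $\mu\in\C$, $\Lin_\mu\phi=0$ near the origin, and $\sum\psi_n$ with $\psi_n\in\Pol_n$ is the Taylor series of $U_\mu\phi$, then
$$S\psi_n=\mu\psi_{n-2}\quad\text{for all }n.$$
\end{lemma}

\begin{proof}
Write $\Delta_q\psi=Z(q\Zb\psi)+\Zb(qZ\psi)$. By \eqref{Bubble}, $\psi=U_\mu\phi$ solves
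$$(\Delta+\mu A_1+\mu^2A_2)\psi=0,\qquad A_1=\Delta_{\alpha\zeta+\beta\bar\zeta}+2,\quad A_2=\alpha\beta(\Delta_{|\zeta|^2}+4|z|^2).$$
Hence $\Delta\psi_n+\mu A_1\psi_{n-2}+\mu^2A_2\psi_{n-4}=0$. Put $S=0$ on $\Pol_0$ and $\Pol_1$, and define recursively
$$S|_{\Pol_n}=-\big((A_1+A_2S)|_{\Pol_{n-2}}\big)^{-1}\Delta .$$
If these inverses exist, then $S$ is real and the property follows by induction on $n$.

To see that they exist, let $\gamma$ be complex. At $\gamma=-i/4$ we have $\alpha=\frac12$ and $\beta=0$, so $A_2=0$ and $2A_1=\zeta\Delta+2\bar z\Zb+4$. Therefore
$$2A_1(z^a\bar z^b\zeta^c)=(4bc+2b+2c+4)\,z^a\bar z^b\zeta^c+2ab\,z^{a-1}\bar z^{b-1}\zeta^{c+1}.$$
So $A_1$ is triangular and invertible on each $\Pol_n$. By induction, the determinant of $A_1+A_2S$ on each $\Pol_n$ is a rational function of $\gamma$ which is finite and nonzero at $-i/4$. It suffices to avoid the zeros and poles of these functions.
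\end{proof}

We fix such a $\gamma$. We also fix $c_0>0$ so small that, whenever $|\mu|<2c_0\rho^{-2}$, we have $|\mu\alpha\zeta|\le\frac12$ on $B_{4\rho}$ and $\Re\pair{\Lin_\mu v}{\bar v}\ge\N{v}^2$ on $X(B_\rho)$. This is possible by the Sobolev inequality and scaling. Finally, let $\phi_1,\dots,\phi_4$ be a real basis of the kernel of $\Lin_{c_0}$ with $\N{\phi_j}\le1$, and put $\phi_{j,r}=\phi_j(\cdot/r)$. By (F2) these functions are real analytic and tend to zero at infinity.

\subsection{Bumps of both signs}

\begin{lemma}\label{Bumps}
For every $d\in\mathbf N$ there are $h_+,h_-\in C_c^\infty(\H^1)$ with
$$\Re\Zb^2h_\pm=0,\qquad \int V_{T^dh_\pm}=\pm1 .$$
\end{lemma}

\begin{proof}
The operator $\tau=[Z,\Zb]=-iT$ commutes with $Z$ and $\Zb$. Hence $Z^2\Zb^4=\Zb^2P$, where $P=\Zb^2Z^2+8\tau\Zb Z+12\tau^2$. Define
$$\G u=i(Z^4\bar u+Pu).$$
Then $\Zb^2\G u=2i\Re(Z^2\Zb^4u)$ is purely imaginary, and $\G$ commutes with $T$.

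Let $(\cdot,\cdot)$ be the Hermitian product of $L^2$, so that $\int V_g=(\tau g,g)$. Let $F=T^d(1+\zeta)^{-1}$. Since $\Zb F=0$, we have $\Zb^nZ^nF=n!(-\tau)^nF$. This gives $I:=(\tau^5F,F)=\N{Z\tau^2F}_{L^2}^2>0$ and
$$\G F=6i\tau^2F,\qquad \G\bar F=i(Z^4F+12\tau^2\bar F).$$
The last two summands have different weights under rotations of $z$, so they produce no cross term. Since $(\tau^5\bar F,\bar F)=-I$, we get
$$\int V_{\G F}=36I>0,\qquad \int V_{\G\bar F}=24I-144I<0 .$$
Now let $\chi$ be a real cutoff function equal to $1$ near the origin, and let $u=\chi(\cdot/\lambda)(1+\zeta)^{-1}$. By dominated convergence, for large $\lambda$ we can take for $h_+$ and $h_-$ positive multiples of $\G u$ and $\G\bar u$.
\end{proof}

\section{Lyapunov-Schmidt method}\label{LS}
Define
\begin{align*}
\Err_\mu(f,w)&=L_f(U_\mu+w)-2\mu(U_\mu+w)^3\\
&=(L_f-L_0)U_\mu+L_fw-2\mu(3U_\mu^2w+3U_\mu w^2+w^3).
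\end{align*}
The second expression defines an element of $X'$ as soon as $U_\mu$ is defined near the supports of $f$ and $w$.

Let $\e_0\in(0,1)$ be a small absolute constant, fixed in the proof below. An \emph{$(r,\delta)$-family} consists of a function $f\in C_c^\infty(B_r)$ and a holomorphic map $\mu\mapsto w_\mu\in X(B_r)$ on the disc $|\mu|<2c_0r^{-2}$, real for real $\mu$, such that
$$|f|_2+\N{w_\mu}\le\e_0,\qquad r\N{E_\mu}_*\le\delta,\qquad\text{where } E_\mu=\Err_\mu(f,w_\mu).$$
The error $E_\mu$ is supported in $\overline{B_r}$.

Until the proof of Theorem \ref{Main}, $d\ge3$ and $k$ are integers,
\begin{equation}\label{Range}
r=k!,\qquad r^{-d}\le\delta\le r^{-3},\qquad \e=2k\sqrt\delta,
\end{equation}
and $(f,w)$ is an $(r,\delta)$-family. The letter $C$ denotes absolute constants. The constants in $\lesssim$ and $O(\cdot)$ may depend on $d$, and ``$k$ large'' means larger than a number depending only on $d$.

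We add to $f$ a smooth function $g$ satisfying
\begin{equation}\label{Admissible}
g=T^dh,\qquad h=0\text{ on }B_{2r},\qquad \Re\Zb^2h=0,\qquad |h|_{d+2}\le\e .
\end{equation}
We then solve the equation on a closed subspace $Y\subset X$, in one of two settings.
\begin{itemize}
\item[(I)] $\rho=(k+1)r$, \ $|\mu|<2c_0\rho^{-2}$, \ $\Omega=B_\rho$, \ $Y=X(B_\rho)$, and $\supp h\subset B_{4r}$.
\item[(II)] $\rho=r$, \ $\mu=c_0r^{-2}$, \ $\Omega=\H^1$, \ $Y=\{v\in X:\int_{B_r}v\phi_{j,r}=0,\ j=1,\dots,4\}$.
\end{itemize}
In both settings $\Lin_\mu:Y\to Y'$ has an inverse of norm at most $C$. In (I) this follows from the choice of $c_0$. In (II), $\Lin_\mu$ is a symmetric compact perturbation of the isomorphism $L_0:X\to X'$, and $Y$ is a complement of its kernel; the bound is uniform by scaling. Moreover, in both settings $Y\supset C_c^\infty(\Omega\setminus\overline{B_r})$ and
$$|\mu|\le C\rho^{-2},\qquad \N{U_\mu}_{L^4(\Omega)}\le C\rho,\qquad |\nabla^jU_\mu|\le C_j\rho^{-j}\text{ on }\Omega .$$

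\begin{proposition}\label{Reduction}
In either setting, for $k$ large there is a unique $v\in Y$ with $\N{v}\le1$ such that $N=\Err_\mu(f+g,w_\mu+v)$ vanishes on $Y$. It satisfies $\N{v}\lesssim\e/r$, is real for real $\mu$, and depends continuously on $(f,w_\mu,g)$. In setting {\rm(I)} it is holomorphic in $\mu$.

Furthermore, if $\phi\in X$ satisfies $\N{\phi}\le\rho$ and $\Lin_\mu\phi=0$ in $\Omega$, then
\begin{equation}\label{Key}
\pair{N}{\phi}=\pair{E_\mu}{\phi}+\int V_gU_\mu\phi+O(k^2\delta/r).
\end{equation}
\end{proposition}

\begin{proof}
We omit the index $\mu$ and set $u=U+w$, $A=L_f-6\mu u^2$ and $D=L_g-L_0$. Since $g$ is supported away from $f$ and $w$,
\begin{equation}\label{Split}
N=E+DU+Av+Dv-2\mu(3uv^2+v^3).
\end{equation}
We have $\N{\mu(u^2-U^2)}_{L^2}\le C\e_0/\rho$. Together with Lemma \ref{Operator}(a), this shows that $A-\Lin$ has norm at most $C\e_0$. We fix $\e_0$ so that $A:Y\to Y'$ has an inverse of norm at most $C$, and so that $\pair{L_fv}{\bar v}\ge\N{v}^2$ whenever $|f|_2\le\e_0$.

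For $k$ large we have $\e\le1/r$, so Lemma \ref{Operator}(b) gives $\N{E+DU}_*\lesssim\e/r$. On the unit ball of $Y$, the last two terms of \eqref{Split} have Lipschitz constant $\lesssim\e+1/\rho$. The contraction principle now gives all the assertions about $v$.

To prove \eqref{Key}, we correct $\phi$ so as to remove the term $Av$. By (F1), $|\nabla^j\phi|\lesssim\rho^{-j}$ on $B_r\cup\supp h$. Hence $\N{(A-\Lin)\phi}_*\lesssim1$, by Lemma \ref{Operator}(a) and the bound on $\mu(u^2-U^2)$. So there is $\eta\in Y$ with $\N{\eta}\lesssim1$ such that $\tilde\phi=\phi+\eta$ satisfies $A\tilde\phi=0$ on $Y$. In $\Omega\setminus\overline{B_r}$ we have $A=\Lin$, and therefore $\Lin\eta=0$. By (F1) again,
\begin{equation}\label{Test}
|\nabla^j\eta|\lesssim r^{-1-j},\qquad |\nabla^j\tilde\phi|\lesssim r^{-j}\qquad\text{on }\supp h .
\end{equation}
Since $N$ vanishes on $Y$, and $A$ and $D$ are symmetric, \eqref{Split} gives
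$$\pair{N}{\phi}=\pair{N}{\tilde\phi}=\pair{E}{\tilde\phi}+\pair{DU}{\tilde\phi}+\pair{D\tilde\phi}{v}-2\mu\int(3uv^2+v^3)\tilde\phi .$$
The first term is $\pair{E}{\phi}+O(\delta/r)$. The last two are $O(\e^2/r^2)$, by Lemma \ref{Operator}(b) and H\"older's inequality respectively. For the second we use Lemma \ref{Operator}(b), integrate by parts $d$ times in $T$, and apply \eqref{Test}:
\begin{align*}
\pair{DU}{\tilde\phi}&=\int V_gU\tilde\phi+8(-1)^d\int\big(h\,T^d(\Zb U\,\Zb\tilde\phi)+\bar h\,T^d(ZU\,Z\tilde\phi)\big)+O(\e^2/r)\\
&=\int V_gU\phi+O(\e r^{-2d-2}+\e^2/r).
\end{align*}
By \eqref{Range}, all the errors are $O(k^2\delta/r)$.
\end{proof}

\section{Construction of CR structures with large solutions}
We first choose the bumps at one scale.

\begin{lemma}\label{Choice}
For $k$ large and $\sigma\in[-1,1]^4$ there is $h\in C_c^\infty(B_{4r}\setminus\overline{B_{2r}})$, with $\Re\Zb^2h=0$ and $|h|_{2d}\le k\sqrt\delta$, such that $g=T^dh$ has the following properties.
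\begin{itemize}
\item[(i)] For $\mu$ and $\phi$ as in Proposition \ref{Reduction}, setting {\rm(I)},
$$\pair{E_\mu}{\phi}+\int V_gU_\mu\phi=O\big(\delta(k+1)^{-d-1}\big).$$
\item[(ii)] For $\mu=c_0r^{-2}$ and $j=1,\dots,4$,
$$\pair{E_\mu}{\phi_{j,r}}+\int V_gU_\mu\phi_{j,r}=\delta\sigma_j+O(\delta/r).$$
\end{itemize}
The function $h$ depends continuously on $\sigma$ and on $E$, for pointwise convergence in $\mu$.
\end{lemma}

\begin{proof}
For $\nu=r^2\mu$ define $\pair{e(\nu)}{\psi}=\pair{E_\mu}{U_\mu^{-1}\psi(\cdot/r)}$. As $E_\mu$ is supported in $\overline{B_r}$, we may cut off the test function outside $B_{2r}$, and we find $|\pair{e(\nu)}{\psi}|\lesssim\delta\N{\psi}_{C^1(B_2)}$ for $|\nu|<2c_0$. By Cauchy's formula, $e(\nu)=\sum_m\nu^me_m$, where the $e_m$ are real functionals of norm $\lesssim\delta c_0^{-m}$ which depend continuously on $E$. On $\Pol_{\le d}=\Pol_0\oplus\dots\oplus\Pol_d$ consider the real functional
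$$\Lambda(P)=\sum_{2m\le d}\pair{e_m}{S^mP},$$
whose norm is $O(\delta)$.

The functions $U_{c_0}\phi_j$ are real analytic and tend to zero at infinity. Together with a real basis of $\Pol_{\le d}$, they are therefore linearly independent on $\{2<|x|<3\}$. So this annulus contains distinct points $y_i$, depending only on $d$, at which their evaluation matrix is square and invertible. Hence there are unique real numbers $s_i=O(\delta)$ with
\begin{align}
\sum_is_iP(y_i)&=-\Lambda(P)&&\text{for }P\in\Pol_{\le d},\label{Moments}\\
\sum_is_i(U_{c_0}\phi_j)(y_i)&=\delta\sigma_j-\pair{E_{c_0r^{-2}}}{\phi_{j,r}}&&\text{for }j=1,\dots,4.\label{Multipliers}
\end{align}
With $h_\pm$ as in Lemma \ref{Bumps}, set
$$h(x)=\sum_i|s_i|^{1/2}\,h_{\operatorname{sgn}s_i}\big((ry_i)^{-1}x\big),$$
omitting the terms with $s_i=0$. This depends continuously on the $s_i$. For $k$ large the summands have disjoint supports in $B_{4r}\setminus\overline{B_{2r}}$, and $|h|_{2d}\le k\sqrt\delta$. The supports have bounded diameter, so
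\begin{equation}\label{Point}
\int V_g\Psi=\sum_is_i\Psi(ry_i)+O(\delta/r)\qquad\text{whenever }|\nabla\Psi|\lesssim1/r\text{ on }B_{4r}.
\end{equation}
Thus (ii) follows from \eqref{Multipliers}.

For (i), let $K=k+1$ and $\psi(x)=(U_\mu\phi)(rx)$, with Taylor series $\sum\psi_n$. By (F1), each derivative of $\psi(Kx)$ is bounded on $B_{1/2}$ independently of $k$. So, in $C^1(B_4)$,
$$\psi_n=O(K^{-n})\quad(n\le d),\qquad \psi-P=O(K^{-d-1}),\qquad\text{where }P=\psi_0+\dots+\psi_d .$$
Moreover $|\nu|\le2c_0K^{-2}$. Since $\phi(r\,\cdot)$ solves $\Lin_\nu\phi(r\,\cdot)=0$, Lemma \ref{Shift} gives $\nu^m\psi_n=S^m\psi_{n+2m}$. Therefore, up to errors $O(\delta K^{-d-1})$,
$$\pair{E_\mu}{\phi}=\pair{e(\nu)}{\psi}\approx\sum_{n+2m\le d}\nu^m\pair{e_m}{\psi_n}=\Lambda(P)=-\sum_is_iP(y_i)\approx-\sum_is_i\psi(y_i).$$
We conclude by \eqref{Point}, because $1/r\lesssim K^{-d-1}$.
\end{proof}

With these bumps the error gains a power of the ratio between consecutive scales.

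\begin{lemma}\label{Step}
Suppose that $|f|_2+\N{w_\mu}\le\e_0-1/r$ for all $\mu$. Let $g$ be given by Lemma \ref{Choice}, and $v_\mu$ by Proposition \ref{Reduction} in setting {\rm(I)}. For $k$ large, $|g|_2+\N{v_\mu}\le1/r$ and $(f+g,w+v)$ is a $\big((k+1)r,(k+1)^{-d}\delta\big)$-family.
\end{lemma}

\begin{proof}
The first claim holds because $|g|_2+\N{v_\mu}\lesssim\e\le2kr^{-3/2}$. It remains to bound the new error $N$. Since $\Lin_\mu$ is invertible on $Y$, every $\xi\in X$ with $\N{\xi}\le\rho$ can be written as $\xi=\phi+y$, where $y\in Y$, $\Lin_\mu\phi=0$ in $B_\rho$ and $\N{\phi}\le C\rho$. Then $\pair{N}{\xi}=\pair{N}{\phi}$. By \eqref{Key} and Lemma \ref{Choice}(i),
$$\rho\N{N}_*\lesssim\delta(k+1)^{-d-1}+k^2\delta/k!\,.$$
So $\rho\N{N}_*\le\delta(k+1)^{-d}$ for $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{The iteration.} Take $k_0$ large for $d=3$, with $\sum_{k\ge k_0}1/k!\le\e_0/2$. Let $3=d_{k_0}\le d_{k_0+1}\le\cdots$ tend to infinity so slowly that each $k$ is large for $d=d_k$. Put
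$$r_k=k!,\qquad \mu_k=c_0r_k^{-2},\qquad \delta_{k_0}=r_{k_0}^{-3},\qquad \delta_{k+1}=(k+1)^{-d_k}\delta_k .$$
Then \eqref{Range} holds at every step, and $\delta_kr_k^m\to0$ for every $m$.

Use the Cayley transform to carry a Rossi structure with small parameter to $\H^1$, and cut it off. This gives $f_{k_0}\in C_c^\infty(B_1)$, with $|f_{k_0}|_2$ as small as we like, such that $J_{f_{k_0}}$ is a Rossi structure on $B_{1/2}$. By Lemma \ref{Operator}(a) we may arrange that $(f_{k_0},0)$ is an $(r_{k_0},\delta_{k_0})$-family and that $|f_{k_0}|_2\le\e_0/2$.

Let $\Sigma=\prod_{k\ge k_0}[-1,1]^4$, with the product topology, and let $\sigma=(\sigma_k)\in\Sigma$. Apply Lemmas \ref{Choice} and \ref{Step} repeatedly, with $d_k$ and $\sigma_k$ at step $k$. We obtain $(r_k,\delta_k)$-families $(f_k,w_k)$, depending continuously on $\sigma$, with
$$f_{k+1}=f_k+g_k,\qquad g_k=T^{d_k}h_k,\qquad |h_k|_{2d_k}\le k\sqrt{\delta_k}.$$
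Let $f=f_{k_0}+\sum_kg_k$. Since $g_k$ is supported in $B_{4r_k}$ and $|g_k|_{d_k}\le k\sqrt{\delta_k}$, all derivatives of $f$ decay faster than any power of $|x|$. Also $|f|_2\le\e_0$, and $f$ depends continuously on $\sigma$ in this norm.

\smallskip
\emph{The multipliers.} We have $\sum_{l\ge k}l\sqrt{\delta_l}\le2k\sqrt{\delta_k}$. Hence $f-f_k$ satisfies \eqref{Admissible} at step $k$, with $h=\sum_{l\ge k}T^{d_l-d_k}h_l$. Apply Proposition \ref{Reduction} in setting (II) to $(f_k,w_k)$ and $g=f-f_k$. We get a real function $v_k$ such that $N_k=\Err_{\mu_k}(f,w_{k,\mu_k}+v_k)$ vanishes on a complement of the span of the $\phi_{j,r_k}$. The real numbers
$$b_{k,j}(\sigma)=\delta_k^{-1}\pair{N_k}{\phi_{j,r_k}}$$
are continuous in $\sigma$. The supports being disjoint, $V_{f-f_k}=V_{g_k}+V_{f-f_{k+1}}$, and
$$\int|V_{f-f_{k+1}}|\le|f-f_{k+1}|_1^2\le4(k+1)^2\delta_{k+1}\le\frac{4\delta_k}{k+1}.$$
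So \eqref{Key} and Lemma \ref{Choice}(ii) give $b_{k,j}(\sigma)=\sigma_{k,j}+O(1/k)$, with a constant depending only on $d_k$. As $k$ is large for $d_k$, we have $|\sigma_{k,j}-b_{k,j}(\sigma)|\le1$.

Thus $\sigma\mapsto\sigma-b(\sigma)$ maps the compact convex set $\Sigma$ continuously into itself. By the Schauder-Tychonoff theorem it has a fixed point, which we use from now on. There $b=0$, so every $N_k$ vanishes and
$$\tilde u_k=\sqrt{\mu_k}\,(U_{\mu_k}+w_{k,\mu_k}+v_k)\in X$$
solves $L_f\tilde u_k=2\tilde u_k^3$ on $\H^1$. Moreover
\begin{equation}\label{Close}
\N{\tilde u_k-\sqrt{\mu_k}\,U_{\mu_k}}\le C/r_k .
\end{equation}
In particular the negative part satisfies $\N{\tilde u_k^-}_{L^4}\le C/r_k$. Testing the equation with it gives
$$\N{\tilde u_k^-}^2\le2\N{\tilde u_k^-}_{L^4}^4\le Cr_k^{-2}\N{\tilde u_k^-}^2,$$
so $\tilde u_k\ge0$ for large $k$.

\smallskip
\emph{Back to the sphere.} Identify $\H^1$ with $S^3\setminus\{\infty\}$ by the Cayley transform. Then $Z_1=\lambda Z$ for a nowhere vanishing rational function $\lambda$, and $J_f$ is generated by $Z_1+(\lambda/\bar\lambda)(f/p)\Zb_1$. The derivatives of the Cayley transform and of $\lambda/\bar\lambda$ grow at most polynomially at $\infty$. So this coefficient extends smoothly by zero, and $J_f$ extends to a smooth strictly pseudoconvex structure $J$ on $S^3$. By (F4), $J$ is not equivalent to the standard structure, since it is a Rossi structure on $B_{1/2}$.

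Write $\hat\theta=G^2\theta$ with $G>0$, and let $u_k=\tilde u_k/G$. By conformal covariance, $u_k$ has finite energy and solves $L_{J,\hat\theta}u_k=2u_k^3$ weakly away from $\infty$. A point has zero capacity, so it is a weak solution on $S^3$. By (F3), it is smooth and positive for large $k$.

Finally, $\sqrt{\mu_k}\,U_{\mu_k}$ has a fixed positive $L^4$ norm and tends to zero locally uniformly on $\H^1$. By \eqref{Close}, $u_k\to0$ in measure on $S^3$, while $\int_{S^3}u_k^4\,\hat\theta\wedge d\hat\theta=\int_{\H^1}\tilde u_k^4$ has a positive limit. Hence no subsequence is bounded, that is, $\max u_k\to\infty$.
\end{proof}

\appendix
\section{Estimates for the sublaplacian and Webster curvature}

\begin{proof}[Proof of Lemma \ref{Operator}]
The coframe dual to $(T,W,\bar W)$ is $(\theta,\vartheta,\bar\vartheta)$ with $\vartheta=p\,dz-\bar f\,d\bar z$, and $d\theta=i\vartheta\wedge\bar\vartheta$. The connection form $\omega$ and the curvature are determined by the structure equations \cite[Section 4]{L}
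$$d\vartheta\equiv\vartheta\wedge\omega\ \ (\mathrm{mod}\ \theta\wedge\bar\vartheta),\qquad \omega+\bar\omega=0,\qquad R_f=d\omega(W,\bar W).$$
Put $a=\omega(W)$. These equations give $[W,\bar W]=-iT+\bar aW-a\bar W$, and hence $a=\dv W=Zp+\Zb f$. They also give
$$\omega(T)=\vartheta([T,W])=p\,Tp-\bar f\,Tf=-iV_f .$$
Therefore
$$R_f=-W\bar a-\bar Wa-2|a|^2+i\omega(T)=V_f-2\Re\dv(a\bar W).$$
Separating the part which is linear in $f$, we obtain
$$R_f=V_f-2\Re\Zb^2f+\dv Q,\qquad Q=-2\Re\big(a\bar W-(\Zb f)\Zb\big).$$
The horizontal field $Q$ satisfies $|Q|\le C|f||\nabla f|$ and $|\dv Q|\le C(|f||\nabla^2f|+|\nabla f|^2)$. Since $\pair{-\Delta_{J_f}\phi}{\psi}=\int(W\phi\,\bar W\psi+\bar W\phi\,W\psi)$, we also have
\begin{align*}
\pair{(L_f-L_0)\phi}{\psi}={}&8\int p\,(f\,\Zb\phi\,\Zb\psi+\bar f\,Z\phi\,Z\psi)\\
&+8\int|f|^2(Z\phi\,\Zb\psi+\Zb\phi\,Z\psi)+\int R_f\phi\psi .
\end{align*}
Part (a) follows from H\"older's inequality, because $f$ and $R_f$ are bounded by $C|f|_2$ in every $L^q$. If $\Re\Zb^2f=0$, then $\N{R_f}_{L^{4/3}}\le C|f|_2^2$, which gives the first estimate in (b). The second follows from $|p-1|\le|f|^2$ and from $\int(\dv Q)\phi\psi=-\int Q(\phi\psi)=O(|f|_2^2/r)$.
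\end{proof}

\end{document}
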